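\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{thmA}{Theorem \ref{thm_walls}}
\newtheorem*{thmB}{Theorem \ref{thm_sparsifier}}
\newtheorem*{thmC}{Theorem \ref{thm_large}}
\newtheorem*{thmD}{Theorem \ref{thm_bqo}}

\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\QQQ}{\mathcal{Q}}
\newcommand{\TT}{\mathsf{T}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\mw}{mw}
\DeclareMathOperator{\rk}{rk}

\title{Walls and hereditary classes of polynomial clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

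\begin{document}
\maketitle

\begin{abstract}
Dense hereditary graph classes contain uncountably many different minimal obstructions to bounded clique-width. Gajarsk\'y, Pilipczuk and Toru\'nczyk conjectured that there is nevertheless a common explanation: in every class of unbounded clique-width, one first-order formula defines subdivisions of arbitrarily large walls. We prove this for every class whose clique-width is not $n^{o(1)}$.

The result follows from a sparsification theorem. If a class does not first-order transduce all graphs and $\varepsilon>0$, then one transduction turns each large $n$-vertex member $G$ into a graph $J$ of maximum degree at most three with $\cw(G)\le n^{\varepsilon}(\tw(J)+1)$.

We also show that these walls need not be visible among the induced subgraphs. Using infinite words, we construct minimal classes of unbounded clique-width that are well-quasi-ordered and reach almost linear clique-width. These classes are not better-quasi-ordered, which answers a question of Pouzet.
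\end{abstract}

\section{Introduction}

The Grid Minor Theorem of Robertson and Seymour \cite{RS} gives a single reason for a graph to have large tree-width: it contains a subdivision of a large wall as a subgraph. In a hereditary class only induced subgraphs are available, and more obstructions appear. The four classical ones are complete graphs, complete bipartite graphs, subdivided walls and their line graphs. Cocks \cite{Cocks} added the \emph{$t$-sails}, which generalise constructions of Pohoata and of Davies, and closed with the problem of completing the list. Alecu, Bonnet, Bureo Villafana and Trotignon \cite{ABBT} have since shown that a complete list would contain every graph as an induced subgraph. The position is much better if we ask only what makes tree-width polynomial in the number of vertices.

\begin{thm}[Chudnovsky, Codsi, Fischer and Lokshtanov \cite{CCFL}]\label{thm_CCFL}
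For fixed $t$, the $n$-vertex graphs with no $K_t$ subgraph, and with neither $K_{t,t}$ nor the $(t\times t)$-wall as an induced minor, have tree-width $n^{o(1)}$.
\end{thm}

A large complete bipartite induced minor forces either a large wall as an induced minor or a large sail-like induced subgraph, called a constellation \cite{CHS}. The causes of polynomial tree-width are therefore known.

This paper asks the same question about \emph{clique-width}, the counterpart of tree-width for dense graphs. A hereditary class is \emph{minimal} if its clique-width is unbounded while that of each proper hereditary subclass is bounded. Lozin \cite{Lozin} found the first minimal classes, and Brignall and Cocks \cite{BC} found uncountably many. In a dense minimal class, every subclass of bounded arboricity has bounded tree-width, so these obstructions seem unrelated to the sparse ones.

A relationship may still exist if we are allowed to colour the vertices and then redefine adjacency by a fixed first-order formula. Such an operation is called a \emph{transduction} (Section \ref{sec_trans}).

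\begin{conj}[Gajarsk\'y, Pilipczuk and Toru\'nczyk \cite{GPT}; see also \cite{BNOS}]\label{conj_GPT}
Every class of unbounded clique-width transduces a class that contains a subdivision of every wall.
\end{conj}

The closest earlier results use stronger logics or concern special classes. Courcelle and Oum \cite{CO} obtain grids from any class of unbounded clique-width, using quantification over sets together with a parity predicate. Dawar and Sankaran \cite{DS} obtain grids in monadic second-order logic from the minimal classes then known. Boja\'nczyk and Ohlmann \cite{BO} prove the analogous first-order statement about linear clique-width and binary trees, within classes of bounded clique-width.

\begin{defn}
A class has \emph{polynomial clique-width} if, for some $\varepsilon>0$, it contains arbitrarily large graphs $G$ with $\cw(G)\ge |G|^{\varepsilon}$.
\end{defn}

Thus a class either has polynomial clique-width or its $n$-vertex members have clique-width $n^{o(1)}$. Our main result is a dense counterpart of Theorem \ref{thm_CCFL}. It establishes Conjecture \ref{conj_GPT} in the first case, with no structural assumption on the class.

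\begin{thmA}
Every class of polynomial clique-width transduces a class that contains a subdivision of every wall.
\end{thmA}

A class is \emph{monadically dependent} if it does not transduce the class of all graphs. Only these classes need attention, and for them we prove more: almost all of the clique-width is accounted for by the tree-width of a definable subcubic graph.

\begin{thmB}
Let $\CCC$ be monadically dependent and let $\varepsilon>0$. There is a transduction $\TT$ such that, for every sufficiently large $G\in\CCC$, some subcubic graph $J\in\TT(G)$ satisfies $\cw(G)\le |G|^{\varepsilon}(\tw(J)+1)$.
\end{thmB}

We deduce that a monadically dependent class has polynomial clique-width if and only if it transduces subdivided walls of polynomial order (Theorem \ref{thm_iff}).

One might hope that clique-width this large forces some trace of a wall among the induced subgraphs, if only an infinite antichain. Lozin, Razgon and Zamaraev \cite{LRZ} found a well-quasi-ordered class of unbounded clique-width, but its clique-width is only logarithmic. Moreover, Duron, M\"ahlmann and Toru\'nczyk \cite{DMT} proved that a hereditary class that stays well-quasi-ordered with two vertex labels has bounded clique-width. Working with a dense version of the path-star classes of \cite{Cocks}, we show that without labels the clique-width can be almost linear.

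\begin{thmC}
Let $g:\mathbb N\to\mathbb N$ tend to infinity. There is a well-quasi-ordered minimal class which, for infinitely many $n$, contains an $n$-vertex graph of clique-width at least $n/g(n)$ and contains at least $n^{n/g(n)}$ non-isomorphic $n$-vertex graphs.
\end{thmC}

Pouzet has asked whether every well-quasi-ordered hereditary class of finite graphs is better-quasi-ordered (see the survey \cite{Pouzet}). If it were, its hereditary subclasses would be well-quasi-ordered by inclusion. Our classes give a negative answer, as does the class of \cite{LRZ}. We are not aware of an earlier answer.

\begin{thmD}
There is a well-quasi-ordered hereditary class of graphs with infinitely many pairwise incomparable hereditary subclasses. In particular, it is not better-quasi-ordered.
\end{thmD}

\section{Preliminaries}

\subsection{Graphs}

Graphs are finite and simple, except for the infinite graphs $Q^\alpha$ of Section \ref{sec_words}. We write $|G|$ for the number of vertices of $G$ and $N(v)$ for the neighbourhood of $v$. A graph is \emph{subcubic} if its maximum degree is at most three. The paths, distances and tree-width of a digraph are those of its underlying graph. A class is \emph{well-quasi-ordered} if every infinite sequence of its members has a term that is isomorphic to an induced subgraph of a later term.

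\subsection{Tree-width}

We use the following standard results.

\begin{thm}\label{thm_tools}
There is an absolute constant $c_0$ with the following properties.
\begin{enumerate}
\item[(i)] For every sufficiently large even $t$ there is a cubic graph with $t$ vertices and tree-width at least $t/c_0$ \cite{GM}.
\item[(ii)] Every graph of sufficiently large tree-width $k$ has a subgraph that is a subdivision of a $(t\times t)$-wall with $t\ge k^{1/c_0}$ \cite{CC2}.
\item[(iii)] Every graph $J$ with at most $n$ vertices, where $n$ is sufficiently large, has a subcubic subgraph $J'$ with $\tw(J)+1\le(\log n)^{c_0}(\tw(J')+1)$ \cite{CC1}.
\item[(iv)] Every graph $H$ of sufficiently large tree-width $k$ has a set $W$ of at least $k/c_0$ vertices and, for each $(u,v)\in W^2$, a random $u$--$v$ path $P_{uv}$, such that
\[\sum_{(u,v)\in W^2}\Pr[x\in P_{uv}]\le c_0|W|\log|H|\qquad\text{for all }x\in V(H).\]
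\end{enumerate}
\end{thm}

Part (iv) is the approximate max-flow min-cut theorem for vertex capacities \cite{FHL}, applied to a set with no small balanced separator; see \cite[Section 3]{Marx}.

\subsection{Clique-width}

For the definition of $\cw(G)$ by operations on labelled graphs see \cite{CE}. We mostly use an equivalent parameter. For $X\subseteq V(G)$, let $\mu(X)$ be the number of distinct sets $N(x)\setminus X$ with $x\in X$. The \emph{module-width} $\mw(G)$ is the least $k$ for which there is a rooted binary tree with leaf set $V(G)$ in which the set $X$ of leaves below any node has $\mu(X)\le k$.

\begin{thm}[Rao \cite{Rao}]\label{thm_rao}
For every graph $G$, $\mw(G)\le\cw(G)\le2\mw(G)$.
\end{thm}

The next result is the case of \cite{GW} for graphs with no $K_{4,4}$ subgraph.

\begin{thm}[Gurski and Wanke \cite{GW}]\label{thm_GW}
If $J$ is subcubic then $\tw(J)<9\cw(J)$.
\end{thm}

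\subsection{Transductions}\label{sec_trans}

A \emph{formula} is a first-order formula built from equality, adjacency and finitely many unary predicates, called \emph{colours}. A binary relation on $V(G)$ is \emph{$\theta$-definable} if the formula $\theta(x,y)$ defines it for some interpretation of the colours.

A \emph{transduction} $\TT$ is specified by a formula $\theta(x,y)$. The set $\TT(G)$ consists of all graphs obtained by interpreting the colours in $G$, joining distinct vertices $u,v$ exactly when $\theta(u,v)\vee\theta(v,u)$ holds, and then taking an induced subgraph. A class $\CCC$ \emph{transduces} $\DDD$ if $\DDD\subseteq\bigcup_{G\in\CCC}\TT(G)$ for one transduction $\TT$. Transductions can be composed, and they preserve bounded clique-width \cite{CE}. By composition, a class transduced by a monadically dependent class is monadically dependent.

\begin{obs}\label{obs_subgraph}
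For each $d$, one transduction produces all subgraphs of every graph of maximum degree at most $d$.
\end{obs}
\begin{proof}
Label the vertices with $d^2+1$ labels so that vertices at distance one or two have different labels. Colour each vertex with its own label and the set of labels of the neighbours that it is to keep.
\end{proof}

Our main tool is a recent theorem of Dreier, M\"ahlmann, McCarty, Pilipczuk and Toru\'nczyk.

\begin{thm}[\cite{DMMPT}]\label{thm_nc}
Let $\CCC$ be monadically dependent and let $\delta>0$. There is a constant $c$ such that, for all $G\in\CCC$ and all non-empty $A\subseteq V(G)$, there are at most $c|A|^{1+\delta}$ distinct sets $N(v)\cap A$ with $v\in V(G)$.
\end{thm}

\begin{cor}\label{cor_traces}
Let $\CCC$ be monadically dependent, let $\theta(x,y)$ be a formula and let $\delta>0$. Suppose that $G\in\CCC$ and that $n=|G|$ is sufficiently large. Then, for every interpretation of the colours and every non-empty $A\subseteq V(G)$, there are at most $n^\delta|A|$ distinct sets $\{y\in A:\theta(x,y)\}$ with $x\in V(G)$.
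\end{cor}
\begin{proof}
Use a new colour for $A$, and join $x\notin A$ to $y\in A$ when $\theta(x,y)$ holds. The resulting graphs form a monadically dependent class. By Theorem \ref{thm_nc} the vertices outside $A$ give at most $c|A|^{1+\delta/2}$ sets, and the vertices of $A$ give at most $|A|$ more.
\end{proof}

\section{Sparse digraphs defined in dense graphs}\label{sec_digraph}

Throughout this section $\CCC$ is a monadically dependent class, $G\in\CCC$, $V=V(G)$ and $n=|G|$. We assume that $n$ is sufficiently large in terms of $\CCC$ and of the constants and formulas in each statement.

\subsection{Clique-width is controlled by a digraph of small out-degree}

We repeatedly replace vertices by representatives with almost the same neighbourhood. Near-twins are used to sparsify stable graphs by Dreier, Gajarsk\'y and Pilipczuk \cite{DGP}, and partitions into neighbourhood classes underlie the merge-width bound of Dreier, M\"ahlmann, Pilipczuk and Toru\'nczyk \cite{DMPT}. Here each round shrinks the vertex set by a power of $n$. The number of rounds is then bounded, and one formula describes them all.

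\begin{lemma}\label{lem_digraph}
For every $\delta\in(0,1)$ there is a formula $\eta$, independent of $G$, such that some $\eta$-definable digraph $H$ on $V$ has maximum out-degree at most $n^\delta$ and satisfies $\cw(G)\le n^\delta(\tw(H)+1)$.
\end{lemma}
\begin{proof}
Put $D=n^{\delta/5}$. We construct sets $V=R_0\supseteq R_1\supseteq\dots\supseteq R_m$, stopping as soon as $|R_m|\le D^3$.

Suppose that $|R_i|>D^3$. Choose $\lfloor|R_i|/D^2\rfloor$ elements of $R_i$ independently and uniformly. They miss a given subset of $R_i$ of size more than $D^3$ with probability at most $e^{-D/2}<n^{-2}$. Hence there is a non-empty $S_i\subseteq R_i$ with $|S_i|\le|R_i|/D^2$ that meets every set $(N(u)\triangle N(v))\cap R_i$ of size more than $D^3$.

Partition $R_i$ according to neighbourhoods in $S_i$, and let $R_{i+1}$ consist of one vertex from each part. Corollary \ref{cor_traces} gives $|R_{i+1}|\le D|S_i|\le|R_i|/D$. The construction therefore stops with $m\le5/\delta$.

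For $v\in R_i\setminus R_{i+1}$, let $p(v)$ be the vertex of $R_{i+1}$ in the same part as $v$, and put
\[\Delta(v)=\bigl(N(v)\triangle N(p(v))\bigr)\cap R_i.\]
This set misses $S_i$, so $|\Delta(v)|\le D^3$. Let $H$ have arcs from each such $v$ to $p(v)$ and to every vertex of $\Delta(v)\setminus\{v\}$. Its out-degrees are at most $D^3+1\le n^\delta$. With colours for the sets $R_i$ and $S_i$, it is defined by a formula that depends only on $\delta$.

Let $M$ be the adjacency matrix of $G$ over the two-element field. We claim that if $(X,Y)$ is a partition of $V$, and $Z$ meets every edge of $H$ between $X$ and $Y$, then
\begin{equation}\label{eq_rank}
\rk M[X,Y]\le(2m+1)|Z|+D^3.
\end{equation}
Put $X_i=(X\cap R_i)\setminus Z$ and $Y_i=(Y\cap R_i)\setminus Z$, and let $v\in X_i\setminus X_{i+1}$. All neighbours of $v$ in $H$ lie in $X\cup Z$. Consequently $\Delta(v)$ misses $Y_i$, so the rows of $v$ and $p(v)$ agree on $Y_i$. Also $p(v)\in X_{i+1}\cup Z$. The same argument applies to columns, and so
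\[\rk M[X_i,Y_i]\le\rk M[X_{i+1},Y_i]+|Z|\le\rk M[X_{i+1},Y_{i+1}]+2|Z|.\]
Since $\rk M[X,Y]\le\rk M[X_0,Y_0]+|Z|$ and $|R_m|\le D^3$, inequality \eqref{eq_rank} follows.

Now take a tree-decomposition of $H$ of width $k=\tw(H)$. By duplicating bags, we may assume that its tree is rooted and binary, and that each vertex $v$ is assigned a leaf of its own whose bag contains $v$. For a node $t$, let $X$ be the set of vertices assigned to leaves below $t$. If $uv$ is an edge of $H$ with $u\in X$ and $v\notin X$, then some bag contains both ends. The bag at $t$ contains $v$ if that bag lies below $t$, and contains $u$ otherwise. So \eqref{eq_rank} gives
\[\rk M[X,V\setminus X]\le(2m+1)(k+1)+D^3\le2D^3(k+1).\]
A row of this matrix is determined by its entries in a spanning set of columns. Hence $\mu(X)\le2D^4(k+1)$ by Corollary \ref{cor_traces}. Pruning the tree to its assigned leaves and applying Theorem \ref{thm_rao}, we obtain $\cw(G)\le4D^4(k+1)\le n^\delta(k+1)$.
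\end{proof}

\subsection{The digraph has boundedly many locally small levels}

The digraph $H$ may have very large in-degrees, as the centres of the stars in a $t$-sail do. We next set such vertices apart.

\begin{lemma}\label{lem_balls}
Let $\eta$ be a formula, let $\delta>0$, let $r\ge0$ be an integer, and put $D=n^\delta$. Let $H$ be an $\eta$-definable digraph on $V$ of maximum out-degree at most $D$. For every $U\subseteq V$ there is a set $Z\subseteq V$ with $|Z|\le r|U|/D$ such that each ball of radius $r$ in $H-Z$ contains at most $D^{5^r}$ vertices of $U$.
\end{lemma}
\begin{proof}
Assume that $U\ne\emptyset$. We use induction on $r$, taking $Z=\emptyset$ when $r=0$. Let $Z$ satisfy the statement for $r$, and put $H'=H-Z$ and $s=D^{5^r}$. For $x,y\in V(H')$, let $B(y)$ be the set of vertices of $U$ within distance $r$ of $y$ in $H'$, and let $\Gamma(x)$ be the union of the sets $B(y)$ over the in-neighbours $y$ of $x$ in $H'$. Put
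\[W=\{x\in V(H'):|\Gamma(x)|\ge8s^2D^2\}.\]

For $y\in V(H')$, let $\tau(y)$ consist of $B(y)$ together with the out-neighbours of $y$ in $W$. Then $\tau(y)\subseteq U\cup W$ and $|\tau(y)|\le s+D\le2s$. With new colours for $U$, $W$ and $Z$, the relation $z\in\tau(y)$ is defined by a formula that depends only on $\eta$ and $r$. By Corollary \ref{cor_traces} there are at most $D(|U|+|W|)$ distinct sets $\tau(y)$.

Whenever $x\in W$ and $u\in\Gamma(x)$, some set $\tau(y)$ contains both $x$ and $u$. Counting these ordered pairs gives
\[8s^2D^2|W|\le4s^2D(|U|+|W|),\]
and hence $|W|\le|U|/D$.

Finally, let $x\notin Z\cup W$. A vertex of $U$ within distance $r+1$ of $x$ in $H'$ is equal to $x$, or lies in $\Gamma(x)$, or lies in $B(y)$ for an out-neighbour $y$ of $x$. As $s\ge D\ge10$, there are at most $1+8s^2D^2+Ds\le s^5$ such vertices. So $Z\cup W$ satisfies the statement for $r+1$.
\end{proof}

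\begin{defn}\label{def_levels}
An \emph{$m$-levelling} of a graph $H$ is a map $\lambda:V(H)\to\{0,\dots,m\}$, and $\lambda(v)$ is the \emph{level} of $v$. Let $H_j$ be the subgraph induced by the vertices of level at most $j$. For $x\in V(H_j)$, let $L_j^r(x)$ be the set of vertices of level exactly $j$ within distance $r$ of $x$ in $H_j$.
\end{defn}

\begin{lemma}\label{lem_levels}
Under the hypotheses of Lemma \ref{lem_balls}, $H$ has a $\lceil2/\delta\rceil$-levelling in which every set $L_j^r(x)$ has at most $D^{5^r}$ vertices.
\end{lemma}
\begin{proof}
Put $U_0=V$, and let $U_{j+1}$ be the set $Z$ given by Lemma \ref{lem_balls} for $U=U_j$. Then $|U_{j+1}|\le r|U_j|/D\le|U_j|/n^{\delta/2}$, so $U_j$ is empty for $j>2/\delta$. Let $\lambda(v)$ be the largest $j$ with $v\in U_j$. The vertices of level $j$ lie in $U_j$, and $H_j$ is a subgraph of $H-U_{j+1}$. This gives the bound.
\end{proof}

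\section{Definable walls}

We now choose paths in $H$ whose union has nearly the tree-width of $H$. There are polynomially many paths, so we cannot give each its own colour. Instead, we arrange that only boundedly many are seen from any one place, and show that this is enough to tell them apart.

\subsection{Large tree-width is carried by well-spread paths}

Sampling paths from a concurrent flow is a known technique, used for example by Marx \cite{Marx} and by Korhonen and Lokshtanov \cite{KL}.

\begin{lemma}\label{lem_paths}
Let $\gamma\in(0,1)$, put $c=5\lceil3/\gamma\rceil$, and let $n$ be sufficiently large. Let $H$ be an $n$-vertex graph of tree-width $k\ge n^{4\gamma}$. Let $\LLL$ be a family of at most $n^2$ sets, each of size at most $n^\gamma$, whose union is $V(H)$. Then there is a list of induced paths of $H$ such that each member of $\LLL$ meets at most $c$ paths in the list, and the union $J$ of the paths satisfies $\tw(J)+1\ge k/n^{4\gamma}$.
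\end{lemma}
\begin{proof}
Take $W$ and the random paths $P_{uv}$ from Theorem \ref{thm_tools}(iv). By taking shortcuts, we may assume that the paths are induced. Let $t$ be the largest even integer not exceeding $|W|/n^{3\gamma}$, and let $F$ be a cubic graph on $t$ vertices with $\tw(F)\ge t/c_0$.

Choose $w_a\in W$ independently and uniformly for each $a\in V(F)$. Then, independently for each edge $e=ab$ of $F$, choose $P_e$ from the distribution of $P_{w_aw_b}$. For $L\in\LLL$ we have
\[\Pr[P_e\text{ meets }L]\le q:=\frac{c_0n^\gamma\log n}{|W|},\qquad\text{and}\qquad|E(F)|\,q\le n^{-\gamma}.\]

An edge of $F$ shares an end with at most four others. So if $L$ meets more than $c$ of the paths, then it meets all the paths indexed by some matching of $c/5$ edges. The paths indexed by a matching are independent. This event therefore has probability at most $(|E(F)|q)^{c/5}\le n^{-3}$, and we may fix a choice in which it occurs for no $L\in\LLL$.

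For $a\in V(F)$, let $B_a$ be the union of the three paths indexed by the edges at $a$. Each $B_a$ is a connected subgraph of $J$, and $B_a$ meets $B_b$ when $ab\in E(F)$. Each vertex lies on at most $c$ paths, and so in at most $2c$ of the subgraphs $B_a$. In a tree-decomposition of $J$, replace each bag by the set of those $a$ for which $B_a$ meets it. The result is a tree-decomposition of $F$. Hence
\[\tw(J)+1\ge\frac{\tw(F)}{2c}\ge\frac{k}{4cc_0^2n^{3\gamma}}\ge\frac{k}{n^{4\gamma}}.\qedhere\]
\end{proof}

\subsection{The union of well-spread paths is definable}

Each vertex will number the paths near it. The two ends of an edge may see different paths, but a ball-growing argument finds radii at which their numberings agree.

\begin{lemma}\label{lem_decode}
For all $c,m\in\mathbb N$ there is a transduction $\TT$ with the following property. Let $H$ be a graph with an $m$-levelling, and let $P_1,\dots,P_\ell$ be induced paths of $H$ such that each set $L_j^{2c+2}(x)$ meets $P_i$ for at most $c$ indices $i$. Then $P_1\cup\dots\cup P_\ell\in\TT(H)$.
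\end{lemma}
\begin{proof}
For $\lambda(x)\le j\le m$ and $0\le\rho\le2c+2$, put
\[I_j^\rho(x)=\{i:P_i\text{ meets }L_j^\rho(x)\}.\]
This set has at most $c$ elements, say $i_1<i_2<\cdots$. Let $K_j^\rho(x)\subseteq\{1,\dots,c\}$ be the set of those $a$ with $x\in P_{i_a}$. Colour $x$ with its level, all the numbers $|I_j^\rho(x)|$ and all the sets $K_j^\rho(x)$. The number of colours depends only on $c$ and $m$.

Let $xy$ be an edge of $H$ with $\lambda(x)\le\lambda(y)=j$. The $c+2$ sets
\[I_j^0(y)\subseteq I_j^2(y)\subseteq\dots\subseteq I_j^{2c+2}(y)\]
have sizes between $0$ and $c$. So there is a least even $\rho\le2c$ with $I_j^\rho(y)=I_j^{\rho+2}(y)$, and it can be read from the colour of $y$. Since $xy$ is an edge of $H_j$,
\[I_j^\rho(y)\subseteq I_j^{\rho+1}(x)\subseteq I_j^{\rho+2}(y),\]
and therefore $I_j^\rho(y)=I_j^{\rho+1}(x)$. As $y$ has level $j$, this set contains the index of every path through $y$. It follows that $x$ and $y$ lie on a common path if and only if
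\[K_j^\rho(y)\cap K_j^{\rho+1}(x)\ne\emptyset.\]
The paths are induced, so this holds exactly when $xy$ is an edge of their union. The condition depends only on the colours of $x$ and $y$, and so a fixed formula expresses it.
\end{proof}

\subsection{Classes of polynomial clique-width transduce walls}

\begin{thm}\label{thm_sparsifier}
Let $\CCC$ be monadically dependent and let $\varepsilon>0$. There is a transduction $\TT$ such that, for every sufficiently large $G\in\CCC$, some subcubic graph $J\in\TT(G)$ satisfies $\cw(G)\le|G|^\varepsilon(\tw(J)+1)$.
\end{thm}
\begin{proof}
Assume that $\varepsilon<1$, and define in turn
\[\gamma=\varepsilon/6,\qquad c=5\lceil3/\gamma\rceil,\qquad r=2c+2,\qquad\delta=\gamma/5^r,\qquad m=\lceil2/\delta\rceil.\]
Let $G\in\CCC$ with $n=|G|$ large. Let $H$ be given by Lemma \ref{lem_digraph} for this $\delta$, and put $k=\tw(H)$. If $k<n^{4\gamma}$ then $\cw(G)\le n^\varepsilon$, and a single vertex serves as $J$. So assume that $k\ge n^{4\gamma}$.

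By Lemma \ref{lem_levels}, $H$ has an $m$-levelling in which each set $L_j^r(x)$ has at most $n^\gamma$ vertices. There are at most $(m+1)n\le n^2$ such sets, and they cover $V(H)$. Apply Lemma \ref{lem_paths} to this family, and let $J_0$ be the union of the resulting paths. Each vertex is on at most $c$ paths, so $J_0$ has maximum degree at most $2c$. Let $J$ be the subcubic subgraph of $J_0$ given by Theorem \ref{thm_tools}(iii). Then
\[\cw(G)\le n^\delta(k+1)\le2n^{\delta+4\gamma}(\log n)^{c_0}(\tw(J)+1)\le n^\varepsilon(\tw(J)+1).\]

By Lemma \ref{lem_digraph}, Lemma \ref{lem_decode} and Observation \ref{obs_subgraph}, each of the three steps from $G$ to $H$ to $J_0$ to $J$ is performed by a transduction that depends only on $\varepsilon$. Let $\TT$ be their composition.
\end{proof}

\begin{cor}
Let $0\le\beta<1$. If every subcubic class transduced by $\CCC$ has tree-width $O(n^\beta)$, then the $n$-vertex graphs in $\CCC$ have clique-width at most $n^{\beta+o(1)}$.
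\end{cor}
\begin{proof}
By Theorem \ref{thm_tools}(i), $\CCC$ does not transduce all cubic graphs, so it is monadically dependent. Apply Theorem \ref{thm_sparsifier}, noting that $|J|\le|G|$.
\end{proof}

For the converse we need a polynomial form of the fact that transductions preserve bounded clique-width.

\begin{lemma}\label{lem_converse}
For every monadically dependent class $\CCC$ and transduction $\TT$ there is a constant $d$ such that $\cw(J)\le(\cw(G)+1)^d$ whenever $G\in\CCC$ and $J\in\TT(G)$.
\end{lemma}
\begin{proof}
Fix an interpretation of the colours and a partition $(X,Y)$ of $V(G)$ with $\mu(X)\le k$. For a formula $\psi(\bar x,\bar y)$, let $M_\psi$ be its matrix of truth values, with rows indexed by tuples $\bar x$ from $X$ and columns by tuples $\bar y$ from $Y$. We allow $X$ as an extra colour. On a monadically dependent class every formula has bounded VC-dimension \cite{BS}. By the Sauer--Shelah lemma, the number of distinct rows of $M_\psi$ is therefore polynomially bounded in the number of distinct columns, and conversely. The polynomial depends only on $\psi$ and $\CCC$.

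We show by induction on $\psi$ that both numbers are polynomially bounded in $k$. For an atomic formula there are at most $k+2$ distinct rows. Negation preserves the number of distinct rows, and a disjunction at most multiplies the numbers for its two parts. An existential quantifier is the disjunction of one ranging over $X$ and one ranging over $Y$. The first does not increase the number of distinct columns, and the second does not increase the number of distinct rows. This completes the induction.

Apply this to the formula defining the edges of $J$, at every node of a tree witnessing $\mw(G)$. Restricting the tree to $V(J)$ bounds $\mw(J)$ polynomially in $\mw(G)$, and Theorem \ref{thm_rao} completes the proof.
\end{proof}

\begin{thm}\label{thm_iff}
A monadically dependent class $\CCC$ has polynomial clique-width if and only if there are a transduction $\TT$, a constant $\beta>0$ and arbitrarily large $G\in\CCC$ for which $\TT(G)$ contains a subdivision of a $(t\times t)$-wall with $t\ge|G|^\beta$.
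\end{thm}
\begin{proof}
Suppose that $\cw(G)\ge|G|^\varepsilon$ for arbitrarily large $G\in\CCC$. Theorem \ref{thm_sparsifier}, applied with $\varepsilon/2$, transduces from each such $G$ a subcubic graph of tree-width at least $|G|^{\varepsilon/2}-1$. Theorem \ref{thm_tools}(ii) and Observation \ref{obs_subgraph} then give the required walls.

Conversely, a subdivided $(t\times t)$-wall is subcubic and has tree-width at least $t$. By Theorem \ref{thm_GW} and Lemma \ref{lem_converse}, if one lies in $\TT(G)$ then $t<9(\cw(G)+1)^d$.
\end{proof}

\begin{thm}\label{thm_walls}
Every class of polynomial clique-width transduces a class that contains a subdivision of every wall.
\end{thm}
\begin{proof}
If the class is not monadically dependent then it transduces all graphs. Otherwise apply Theorem \ref{thm_iff}, and use Observation \ref{obs_subgraph} to pass from large walls to smaller ones.
\end{proof}

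\section{Minimal classes of almost linear clique-width}\label{sec_words}

The path-star classes of \cite{Cocks} are built from an infinite word by attaching one star to a path for each letter. We replace the stars by cliques.

\begin{defn}
For an infinite word $\alpha=\alpha_1\alpha_2\cdots$, let $Q^\alpha$ be the graph on the positive integers in which distinct $i$ and $j$ are adjacent when $|i-j|=1$ or $\alpha_i=\alpha_j$. The \emph{path-clique class} $\QQQ^\alpha$ consists of the graphs isomorphic to finite induced subgraphs of $Q^\alpha$. The \emph{path components} of such an induced subgraph are the maximal intervals of integers in its vertex set.
\end{defn}

\begin{defn}
A word $\alpha$ is \emph{layered} if there are pairwise disjoint finite alphabets $A_0,A_1,\dots$, with $|A_0|=1$, such that for each $j$ the letters in positions $2^j,3\cdot2^j,5\cdot2^j,\dots$ form a periodic word $w_jw_jw_j\cdots$ over $A_j$.
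\end{defn}

When every $A_j$ has one letter, $\alpha$ is the nested word $\kappa(2)=1213121\cdots$ of \cite{Cocks}, and $\QQQ^\alpha$ is the class studied in \cite{LRZ}. In a layered word, consecutive letters are different and the odd positions form a clique.

\subsection{Layered words give well-quasi-ordered classes}

The next lemma extends the argument given for $\kappa(2)$ in \cite{LRZ}; see also \cite{DS} for the minimality of that class.

\begin{lemma}\label{lem_wqo}
If $\alpha$ is layered then $\QQQ^\alpha$ is well-quasi-ordered, and each of its proper hereditary subclasses has bounded clique-width.
\end{lemma}
\begin{proof}
Let $F\in\QQQ^\alpha$, and let $\DDD$ be the class of $F$-free members of $\QQQ^\alpha$. It suffices to show that $\DDD$ is well-quasi-ordered and has bounded clique-width, since in an infinite sequence we may take $F$ to be the first term.

Each letter of $\alpha$ recurs along an arithmetic progression starting at its position. Hence every prefix of $\alpha$ recurs periodically, and there is an $h$ such that every interval of $2^h$ positions contains an induced copy of $F$. Fix an embedding in $Q^\alpha$ of each $G\in\DDD$. Its path components have fewer than $2^h$ vertices.

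Call a letter \emph{rare} if it lies outside the finite set $A_0\cup\dots\cup A_{h-1}$. Rare letters occur only at multiples of $2^h$, so a path component has at most one rare position. The \emph{type} of a path component is its word, with any rare letter replaced by a symbol $*$. The set $\Theta$ of possible types is finite.

Describe $G$ by the vector in $\mathbb N_0^\Theta$ that counts its path components with no rare letter, together with a list of vectors, one for each rare letter used, counting the path components that contain that letter. Suppose that the first vector of $G$ is at most that of $G'$, and that the listed vectors of $G$ are dominated by distinct listed vectors of $G'$. Matching path components of equal type then embeds $G$ in $G'$ as an induced subgraph. By the lemmas of Dickson and Higman, $\DDD$ is well-quasi-ordered.

Finally, delete from $G$ the edges joining equal letters that are not rare. What remains is a disjoint union of paths and of cliques with pendant paths, and such graphs have bounded clique-width. A transduction that depends only on $F$ restores the deleted edges. So $\DDD$ has bounded clique-width.
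\end{proof}

\subsection{Well-quasi-ordering allows almost linear clique-width}

\begin{thm}\label{thm_large}
Let $g:\mathbb N\to\mathbb N$ tend to infinity. There is a well-quasi-ordered minimal class which, for infinitely many $n$, contains an $n$-vertex graph of clique-width at least $n/g(n)$ and contains at least $n^{n/g(n)}$ non-isomorphic $n$-vertex graphs.
\end{thm}
\begin{proof}
We define a layered word $\alpha$. Give $A_j$ one letter if $j$ is zero or odd. For each even $j\ge2$ in turn, give $A_j$ an even number $N$ of letters, where $N$ is very large in terms of $g$, $j$ and
\[b=1+|A_0|+\dots+|A_{j-1}|.\]
Let $w_j$ be a concatenation of all two-letter words with distinct letters from $A_j$.

For any distinct $a,a'\in A_j$ there is then an interval $[2^j(4e+1),2^j(4e+3)]$ whose end letters are $a$ and $a'$. Its middle letter belongs to $A_{j+1}$ and its other interior letters belong to $A_0\cup\dots\cup A_{j-1}$. So only $b$ letters occur in the interiors of these intervals. Distinct intervals are separated by at least one position.

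For a cubic graph $F$ on $A_j$, choose one such interval for each edge, and let $G_F$ be the subgraph of $Q^\alpha$ that they induce. It has $n=\frac32(2^{j+1}+1)N$ vertices. Let $G_F'$ be obtained by deleting the edges that join equal interior letters. Then $G_F'$ is $F$ with each vertex replaced by a triangle and each edge by a path. It is subcubic, has $F$ as a minor, and determines $F$ up to isomorphism.

In a clique-width expression for $G_F$, refine each label to record the interior letter of a vertex, if it has one, and omit the joins between equal interior letters. This shows that $\cw(G_F')\le(b+1)\cw(G_F)$. Choosing $F$ as in Theorem \ref{thm_tools}(i) and using Theorem \ref{thm_GW}, we get
\[\cw(G_F)\ge\frac{N}{9c_0(b+1)}.\]
This is at least $n/g(n)$ for large $N$, because $b$ and $n/N$ do not depend on $N$.

For large even $N$ there are at least $N^{N/3}$ non-isomorphic cubic graphs on $N$ vertices. Each $n$-vertex graph gives at most $(b+1)^n$ graphs by deletion of the edges inside $b$ disjoint sets. So at least $N^{N/3}/(b+1)^n$ of the graphs $G_F$ are non-isomorphic, and this exceeds $n^{n/g(n)}$ for large $N$.

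We also take $N$ large enough that the clique-width bound exceeds $j$. Then $\QQQ^\alpha$ has unbounded clique-width, and by Lemma \ref{lem_wqo} it is minimal and well-quasi-ordered.
\end{proof}

A class of bounded twin-width has only $2^{O(n)}$ non-isomorphic $n$-vertex members \cite{BNOST}. Taking $g(n)=o(\log n)$ therefore gives the following.

\begin{cor}
There is a well-quasi-ordered hereditary class of unbounded twin-width.
\end{cor}

\subsection{These classes are not better-quasi-ordered}

In a better-quasi-order the downward closed sets are well-quasi-ordered by inclusion (see \cite{Pouzet}). This is the only property of better-quasi-orders that we need.

\begin{thm}\label{thm_bqo}
There is a well-quasi-ordered hereditary class of graphs with infinitely many pairwise incomparable hereditary subclasses. In particular, it is not better-quasi-ordered.
\end{thm}
\begin{proof}
Let $\alpha$ be any layered word, so that $\QQQ^\alpha$ is well-quasi-ordered by Lemma \ref{lem_wqo}. For $j\ge3$, let $P_j$ be the interval $[2^j,2^{j+1}]$. Its two end letters are different, and neither occurs in its interior. Let $G_{j,s}$ be induced by $P_j$ and $s$ further occurrences of each end letter, all beyond position $2^{j+2}$. The added positions are even. They therefore form two cliques, each completely joined to one end of $P_j$ and with no other neighbours. Let $\DDD_j$ be the hereditary closure of $\{G_{j,s}:s\ge1\}$.

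Suppose that $\DDD_j\subseteq\DDD_k$. We show that $j=k$. Take $s>|P_k|$ and an induced embedding $f$ of $G_{j,s}$ in some $G_{k,s'}$.

Each added clique of $G_{j,s}$ has a vertex mapped outside $P_k$; call these vertices $x$ and $x'$. They are non-adjacent, so $f(x)$ and $f(x')$ lie in different added cliques. The interior vertices of $P_j$ are adjacent to neither $x$ nor $x'$, and so are mapped to the interior of $P_k$. Each end of $P_j$ is adjacent to an interior vertex and to one of $x,x'$. It follows that the two ends of $P_j$ are mapped to the two ends of $P_k$.

Let $O$ be the set of odd positions of $P_j$, a clique with at least four vertices. Its image is a clique in the interior of $P_k$ that contains the path neighbour $u$ of an end of $P_k$. The vertex $u$ is odd and has exactly one even interior neighbour $u'$. If $u'\in f(O)$ then $u'$ has at least three odd neighbours, which is impossible. So $f(O)$ consists of odd positions. Every even position of $P_j$ has a non-neighbour in $O$, and is therefore mapped to an even position.

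An odd and an even position are adjacent only when they are consecutive. Hence $f$ maps consecutive positions of $P_j$ to consecutive positions of $P_k$. As $f$ is injective and maps ends to ends, $|P_j|=|P_k|$ and so $j=k$.
\end{proof}

\section{Concluding remarks}

Theorem \ref{thm_walls} shows that, up to first-order transductions, the wall is the only cause of polynomial clique-width. We have not proved Conjecture \ref{conj_GPT} as stated, since our argument gives no walls when the clique-width is unbounded but $n^{o(1)}$. The polynomial hypothesis is used three times: to bound the number of rounds in Lemma \ref{lem_digraph}, the number of levels in Lemma \ref{lem_levels}, and the number of nearby paths in Lemma \ref{lem_paths}. It would be interesting to know the slowest growth of clique-width that forces definable walls.

Section \ref{sec_words} shows that well-quasi-ordering alone puts little restriction on the growth of clique-width. We do not know whether a well-quasi-ordered hereditary class can contain arbitrarily large graphs of clique-width linear in their order. Nor do our examples decide the conjecture of Lozin, Razgon and Zamaraev \cite{LRZ} that every finitely defined well-quasi-ordered class has bounded clique-width.

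\end{document}
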